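\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Unbounded masses of closed currents]{Unbounded Monge-Amp\`ere masses of closed currents on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\de\db}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\begin{abstract}
In every dimension $n\geq 4$ we construct a compact complex manifold on which the closed semipositive $(1,1)$ forms in a fixed class have unbounded mixed Monge-Amp\`ere masses. It follows that non-pluripolar products of closed positive currents need not exist on a compact complex manifold. For $n\geq 5$ this happens even in the presence of a pluriclosed metric.
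\end{abstract}

\maketitle

\section{Introduction}
Fix a compact complex manifold $X$ of dimension $n$, with a Hermitian metric $\omega$. If $\alpha$ is a closed real $(1,1)$ form, we think of its Bott-Chern class $[\alpha]$ as the set of forms $\alpha+\ddbar u$ with $u$ smooth and real. The class is {\em semipositive} if one of these forms is $\geq 0$, and {\em nef} if for each $\ve>0$ one of them is $\geq-\ve\omega$. It is {\em big} if it is represented by a current which dominates a positive multiple of $\omega$.

The {\em mixed Monge-Amp\`ere masses} of a semipositive form $\beta\in[\alpha]$ are the numbers
$$M_p(\beta)=\int_X\beta^p\wedge\omega^{n-p},\qquad 1\leq p\leq n.$$
When $\omega$ is K\"ahler they depend only on $[\alpha]$. This is the a priori bound behind the mass concentration of Demailly-P\u{a}un \cite{DP}, Boucksom's theory of volumes \cite{Bo}, and the existence of non-pluripolar products \cite{BEGZ}.

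On a general $X$, the lack of such bounds is the main obstacle to two conjectures about a nef class $[\alpha]$. Demailly-P\u{a}un \cite{DP} predict that $[\alpha]$ is big as soon as $\int_X\alpha^n>0$. Ko\l odziej-Tosatti \cite{KT} predict that
\begin{equation}\label{KT}
\int_X\alpha^n=\inf_{\beta\in[\alpha]}\int_{X(\beta,0)}\beta^n,
\end{equation}
where $X(\beta,0)$ is the locus where $\beta\geq 0$. They prove this for semipositive classes, and also when $\de\db\omega=0=\de\db(\omega^2)$.

One says that $X$ has the {\em bounded mass property} if $\int_X(\omega+\ddbar u)^n$ stays bounded as $u$ ranges over smooth $\omega$-psh functions. Under this assumption the first conjecture was proved by Guedj-Lu \cite{GL}, building on Chiose \cite{Ch} (see also Boucksom-Guedj-Lu \cite{BGL}), and the second by Zhang \cite{Zh}. Recently Xia-Zhang \cite{XZ} showed that the bounded mass property fails on the Hopf threefold.

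The forms in \cite{XZ} are not closed, and closedness is a severe constraint. On their Hopf threefold every closed semipositive $(1,1)$ form is pulled back from $\mathbb{P}^2$, so its masses are controlled by its class. Since the conjectures concern closed classes, one is led to the following:

\begin{question}\label{q}
Let $(X^n,\omega)$ be compact Hermitian and $[\alpha]$ a semipositive class. Is $M_p(\beta)$ bounded as $\beta$ ranges over the semipositive forms in $[\alpha]$?
\end{question}

The answer does not depend on $\omega$. It is positive for $p=n$ by Stokes' theorem, for $p=1$ by the existence of Gauduchon metrics \cite{Ga}, and for $p=n-1$ if $X$ has a pluriclosed metric. It is positive for all $p$ under the bounded mass property. In general, the Chern-Levine-Nirenberg argument of \cite{KT} gives
\begin{equation}\label{cln}
M_p(\alpha+\ddbar u)\leq C\left(1+\|u\|_{L^\infty(X)}\right)^{p-1}.
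\end{equation}

We show that Question \ref{q} has a negative answer, and that the exponent in \eqref{cln} is within one of being optimal.

\begin{theorem}\label{main}
In each of the following cases there are a compact Hermitian manifold $(X^n,\omega)$, a closed form $\alpha\geq 0$ and smooth forms $\beta_j=\alpha+\ddbar u_j\geq 0$ such that $M_p(\beta_j)\to\infty$ for every $p$ in the given range:
\begin{itemize}
\item[(a)] $n\geq 4$ and $3\leq p\leq n-1$. Here moreover $M_p(\beta_j)\geq c\|u_j\|_{L^\infty(X)}^{p-2}$ for some $c>0$.
\item[(b)] $n\geq 5$ and $3\leq p\leq n-2$, with $\de\db\omega=0$.
\end{itemize}
In particular, a pluriclosed metric does not imply the bounded mass property.
\end{theorem}

Kiselman \cite{Ki} found psh functions on a ball whose non-pluripolar Monge-Amp\`ere measure is not locally finite. By \cite[Proposition 1.6]{BEGZ}, this cannot happen for closed positive currents defined on the whole of a compact K\"ahler manifold. Theorem \ref{main} implies that compactness alone is not enough.

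\begin{theorem}\label{curr}
In both cases of Theorem \ref{main}, the class $[\alpha]$ contains a closed positive current $T$, with $L^1$ coefficients and zero Lelong numbers, such that for every $p$ in the given range
$$\int_X\langle T^p\rangle\wedge\omega^{n-p}=\int_XT_{ac}^p\wedge\omega^{n-p}=\infty.$$
Thus the non-pluripolar product $\langle T^p\rangle$ does not exist as a current.
\end{theorem}

These results do not decide the two conjectures: our classes are semipositive with $\int_X\alpha^n=0$, so they satisfy both. What they rule out is a proof based on a mass bound valid for all closed positive currents. We also leave open the case $p=2$ of Question \ref{q}, and with it the case of threefolds.

Our manifolds are flat $\mathbb{P}^1$-bundles whose monodromy is an irrational rotation. A horizontal leaf then winds around $X$ without closing up, and we let $u$ have a deep well with logarithmic walls along $N$ turns of this leaf. To stay in a fixed class, the walls are given slope $1/N$. The floor of the well is the graph of a function on the leaf. When the base is an Oeljeklaus-Toma manifold, positivity allows this function to fall exponentially and then climb back linearly. Near the bottom its complex Hessian has several eigenvalues of size $N$, and two of these outweigh the factor $1/N$. Locally this is Kiselman's mechanism, a weak singularity along a hypersurface combined with a large tangential Hessian. The new point is that it can be realized by closed forms on a compact manifold. Irrationality is essential, see Proposition \ref{rat}.

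\section{Proof of the main result}
We first describe the construction over a general base. Let $(Y^{n-1},\omega_Y)$ be a compact Hermitian manifold, and $\hat{Y}\to Y$ an infinite cyclic covering with deck group generated by $\gamma$. Assume that there are $\rho\in C^\infty(\hat{Y},\mathbb{R})$ and $\kappa>0$ with
\begin{equation}\label{rho}
\rho\circ\gamma=\rho+1,\qquad \Theta:=-\ddbar\rho\geq 2\kappa\sqrt{-1}\de\rho\wedge\db\rho.
\end{equation}
Since $\db\rho$ is invariant under $\gamma$, the form $\Theta$ descends to a $d$-exact semipositive form on $Y$.

For $\theta\in\mathbb{R}$ let $X_\theta$ be the quotient of $\hat{Y}\times\mathbb{P}^1$ by the action of $\mathbb{Z}$ generated by
\begin{equation}\label{act}
(y,h)\mapsto(\gamma y,e^{2\pi\sqrt{-1}\theta}h),
\end{equation}
with its projection $\pi:X_\theta\to Y$. The form $\FS=\ddbar\log(1+|h|^2)$ descends to $X_\theta$. Omitting pullbacks from the notation, we put
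$$\alpha=\Theta+\FS,\qquad\omega=\omega_Y+\FS.$$
Then $\alpha$ is closed and semipositive, and $\omega$ is a Hermitian metric.

\begin{proposition}\label{key}
Suppose that $\theta$ is irrational. There is $C>0$ such that for infinitely many integers $N\geq 1$ we can find $u_N\in C^\infty(X_\theta,\mathbb{R})$ with
$$\beta_N:=\alpha+\ddbar u_N\geq 0,\qquad\|u_N\|_{L^\infty(X_\theta)}\leq CN,$$
and such that for all open sets $V\subset Y$ and all $1\leq k\leq n-2$,
\begin{equation}\label{mass}
\int_{\pi^{-1}(V)}\beta_N^{k+1}\wedge\omega_Y^{n-1-k}\geq C^{-1}N^{k-1}\int_V\Theta^k\wedge\omega_Y^{n-1-k}.
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be a large denominator of a continued fraction convergent of $\theta$. All constants below are independent of $N$. By the best approximation property of convergents \cite{Kh}, we have $\mathrm{dist}(m\theta,\mathbb{Z})\geq 1/(2N)$ for $0<|m|<N$. Put $h_j=e^{2\pi\sqrt{-1}j\theta}$, and let
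$$d(h,h')=\frac{|h-h'|}{\sqrt{(1+|h|^2)(1+|h'|^2)}}\leq 1$$
be the chordal distance on $\mathbb{P}^1$. Then
\begin{equation}\label{sep}
d(h_i,h_j)=|\sin\pi(i-j)\theta|\geq\frac{1}{N}\qquad\text{for }0<|i-j|<N.
\end{equation}
Fix a smooth convex function $G$ on $\mathbb{R}$ with $G(x)=0$ for $x\leq-1$ and $G(x)=x$ for $x\geq 1$. It satisfies $0\leq G'\leq 1$ and
\begin{equation}\label{G}
\max(x,0)\leq G(x)\leq\max(x+1,0).
\end{equation}

\medskip
{\bf Step 1: the floor of the well. }We claim that there are constants $A,c_0>0$, a constant $b\in\mathbb{N}$, and a smooth function $q:\mathbb{R}\to[-N,1]$ depending on $N$, such that
\begin{itemize}
\item[(i)] the support of $q$ is contained in $(0,N)$,
\item[(ii)] $q\leq-1$ on $[b,N-b]$,
\item[(iii)] $\ddbar q(\rho-j)\geq-A\Theta$ on $\hat{Y}$, for all $j\in\mathbb{Z}$,
\item[(iv)] for some interval $I=[x_N,x_N+1)\subset[b,N-b]$ we have $\ddbar q(\rho)\geq c_0N\Theta$ on $\{\rho\in I\}$.
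\end{itemize}
For any smooth function $f$ of one variable,
\begin{equation}\label{chain}
\ddbar f(\rho)=f''(\rho)\sqrt{-1}\de\rho\wedge\db\rho-f'(\rho)\Theta.
\end{equation}
Together with \eqref{rho}, this gives
\begin{equation}\label{exp}
\ddbar(-e^{\kappa\rho})=\kappa e^{\kappa\rho}\left(\Theta-\kappa\sqrt{-1}\de\rho\wedge\db\rho\right)\geq\frac{\kappa}{2}e^{\kappa\rho}\Theta.
\end{equation}
Choose a smooth $\chi:\mathbb{R}\to[0,1]$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$, and set
$$f_1(x)=-\chi(x)e^{\kappa x},\qquad f_2(x)=-\chi(N-x)(N-x),\qquad q=f_1+G(f_2-f_1).$$
By \eqref{G} we have $\max(f_1,f_2)\leq q\leq\max(f_1,f_2)+1$. This shows that $-N\leq q\leq 1$, and that (ii) holds for any integer $b\geq 2$ with $e^{\kappa b}\geq 2$. If $x\leq 1/2$ then $f_1=0$ and $f_2\leq-1$, while if $x\geq N-1/2$ then $f_2=0$ and $f_1\leq-1$. In both cases $q(x)=0$, which proves (i).

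The first two derivatives of $f_2$ are bounded on $\mathbb{R}$, and those of $f_1$ are bounded on $(-\infty,1]$, uniformly in $N$. By \eqref{rho}, \eqref{chain} and \eqref{exp}, there is therefore $A$ with $\ddbar f_i(\rho)\geq-A\Theta$ for $i=1,2$. As $G$ is convex,
$$\ddbar q(\rho)\geq(1-G')\ddbar f_1(\rho)+G'\ddbar f_2(\rho)\geq-A\Theta,$$
and pulling back by $\gamma^{-j}$ gives (iii).

Finally, define $x_N$ by $e^{\kappa(x_N+1)}=N/2$. For $N$ large we have $b\leq x_N\leq N/2-2$. On $I$ we then have $f_2-f_1=x-N+e^{\kappa x}\leq-1$, so $q=-e^{\kappa x}$ there. Now (iv) follows from \eqref{exp}, with $c_0=\kappa e^{-\kappa}/4$.

\medskip
{\bf Step 2: the potential. }Let $F(x)=G(x-1)$, so that $F=0$ on $(-\infty,0]$ and $F'=1$ on $[2,\infty)$. For $j\in\mathbb{Z}$, define on $\hat{Y}\times\mathbb{P}^1$
$$q_j=q(\rho-j),\quad\phi_j=2\log d(h,h_j),\quad\tau_j=\phi_j-Nq_j,\quad v_j=q_j+\frac{1}{N}F(\tau_j).$$
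The function $v_j$ is smooth, since $F(\tau_j)$ vanishes near $\{h=h_j\}$. Away from this set $\ddbar\phi_j=-\FS$, and so
\begin{equation}\label{hess}
\ddbar v_j=(1-F'(\tau_j))\ddbar q_j-\frac{F'(\tau_j)}{N}\FS+\frac{F''(\tau_j)}{N}\sqrt{-1}\de\tau_j\wedge\db\tau_j.
\end{equation}
Given a point $(y,h)$, let
$$J=\{j\in\mathbb{Z}\ |\ 0<\rho(y)-j<N\}.$$
This set has at most $N$ elements, and any two of them differ by less than $N$. If $j\notin J$, then $q_j$ vanishes near $(y,h)$ by (i), and so does $v_j$, because $\phi_j\leq 0$. Hence
$$v=\sum_{j\in\mathbb{Z}}v_j$$
is a locally finite sum. The map \eqref{act} pulls $v_j$ back to $v_{j-1}$, so $v$ descends to a smooth function on $X_\theta$.

By \eqref{sep} and the triangle inequality,
\begin{equation}\label{one}
\text{at most one }j\in J\text{ satisfies }d(h,h_j)<\frac{1}{2N}.
\end{equation}
From \eqref{G} we get $\max(q_j,(\phi_j-1)/N)\leq v_j\leq 1$. We use $v_j\geq q_j\geq-N$ for the exceptional index in \eqref{one}, and $v_j\geq(\phi_j-1)/N$ for the others. This gives
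\begin{equation}\label{sup}
-N-2\log(2N)-1\leq v\leq N.
\end{equation}

\medskip
{\bf Step 3: positivity. }Call $j\in J$ {\em active} at $(y,h)$ if $\tau_j<2$ there. Suppose that $j$ is active and $b\leq\rho(y)-j\leq N-b$. Then (ii) gives $\phi_j<2-N$, so that
$$d(h,h_j)<e^{1-N/2}<\frac{1}{2N}.$$
By \eqref{one} there is at most one such $j$. At most $2b$ indices in $J$ have $\rho(y)-j\notin[b,N-b]$. Thus at most $2b+1$ indices are active at any point.

The first term in \eqref{hess} vanishes unless $j$ is active, in which case it is $\geq-A\Theta$ by (iii). The second term is $\geq-\FS/N$, and the third is semipositive. With $B=\max(1,(2b+1)A)$, it follows that
$$\sum_{j\in E}\ddbar v_j\geq-(2b+1)A\Theta-\FS\geq-B\alpha$$
for every subset $E\subset\mathbb{Z}$. We define $u_N=v/(2B)$, which has the required size by \eqref{sup}. Taking $E=\mathbb{Z}$ gives $\beta_N\geq\alpha/2\geq 0$. Taking $E=\mathbb{Z}\setminus\{0\}$ gives
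\begin{equation}\label{low}
2B\beta_N\geq\FS+\ddbar v_0\qquad\text{on }\hat{Y}\times\mathbb{P}^1.
\end{equation}

\medskip
{\bf Step 4: the mass. }The set $\{\rho\in I\}\times\mathbb{P}^1$ is a fundamental domain for \eqref{act}. On it, \eqref{hess}, \eqref{low} and (iv) give
$$2B\beta_N\geq c_0N(1-F'(\tau_0))\Theta+\frac{F''(\tau_0)}{N}\sqrt{-1}\de\tau_0\wedge\db\tau_0,$$
and both terms on the right are semipositive. We raise this to the power $k+1$, keep only the term which is linear in $F''$, and wedge with $\omega_Y^{n-1-k}$. Since $\Theta^k\wedge\omega_Y^{n-1-k}$ has top degree on $\hat{Y}$, we may then replace $\de\tau_0$ by $\de\phi_0$. We obtain
\begin{equation}\label{pt}
(2B\beta_N)^{k+1}\wedge\omega_Y^{n-1-k}\geq c_0^kN^{k-1}g(\tau_0)\sqrt{-1}\de\phi_0\wedge\db\phi_0\wedge\Theta^k\wedge\omega_Y^{n-1-k},
\end{equation}
where $g=(k+1)(1-F')^kF''$. The function $g$ is nonnegative, is supported in $[0,2]$, and has integral $1$.

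It remains to integrate over a fiber $\mathbb{P}^1$. After a rotation of the sphere we have $\phi_0=\log\frac{|\zeta|^2}{1+|\zeta|^2}$ in an affine coordinate $\zeta$, and then
$$\sqrt{-1}\de\phi_0\wedge\db\phi_0=(1-e^{\phi_0})\,d\phi_0\wedge d\arg\zeta.$$
On our fundamental domain $q_0\leq-1$, so $t\mapsto g(t-Nq_0)$ is supported in $(-\infty,2-N]$. Hence
$$\int_{\mathbb{P}^1}g(\tau_0)\sqrt{-1}\de\phi_0\wedge\db\phi_0=2\pi\int_{-\infty}^0g(t-Nq_0)(1-e^t)\,dt\geq\pi.$$
Integrating \eqref{pt} over $\pi^{-1}(V)$ now proves \eqref{mass}.
\end{proof}

For \eqref{mass} to be useful, $\Theta$ must have rank at least $2$ somewhere. Such bases are provided by Oeljeklaus-Toma \cite{OT}, whose construction we recall.

For each $s\geq 1$ there is a number field $K$ with exactly $s$ real embeddings $\sigma_1,\dots,\sigma_s$ and one pair $\sigma_{s+1},\overline{\sigma}_{s+1}$ of complex embeddings. Let $U$ be the group of units of $\mathcal{O}_K$ which are positive under all real embeddings. By Dirichlet's theorem, $(\log\sigma_1,\dots,\log\sigma_s)$ maps $U$ isomorphically onto a lattice $\Lambda\subset\mathbb{R}^s$. An element $(a,e)$ of $\Gamma=\mathcal{O}_K\rtimes U$ acts on $\mathbb{H}^s\times\mathbb{C}$, where $\mathbb{H}$ is the upper half plane, by
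$$w_i\mapsto\sigma_i(e)w_i+\sigma_i(a),\qquad z\mapsto\sigma_{s+1}(e)z+\sigma_{s+1}(a).$$
It is shown in \cite{OT} that this action is free and properly discontinuous, and that the quotient $Y_s$ is a compact complex manifold, of dimension $s+1$. For $s=1$ it is an Inoue surface \cite{In}.

The dual lattice of $\Lambda$ meets the open positive orthant, so it contains a primitive vector $(c_1,\dots,c_s)$ with all $c_i>0$. This defines a surjection $\Gamma\to\Lambda\to\mathbb{Z}$, and hence an infinite cyclic covering $\hat{Y}_s\to Y_s$. Writing $y_i=\mathrm{Im}\,w_i$, the function $\rho=\sum_ic_i\log y_i$ descends to $\hat{Y}_s$, and $\rho\circ\gamma=\rho+1$. Since each $y_i$ is pluriharmonic,
$$\Theta=-\ddbar\rho=\sum_{i=1}^sc_i\sqrt{-1}\de\log y_i\wedge\db\log y_i.$$
By Cauchy-Schwarz, \eqref{rho} holds with $2\kappa=(\sum_ic_i)^{-1}$. The form $\Theta$ has rank $s$ everywhere. Up to the weights $c_i$, it is the exact form used by Ornea-Verbitsky \cite{OV}.

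\begin{proof}[Proof of Theorem \ref{main}]
Fix an irrational $\theta$. For (a), take $Y=Y_{n-2}$ and $X=X_\theta$. Then $\int_Y\Theta^k\wedge\omega_Y^{n-1-k}>0$ for all $k\leq n-2$. Since $\omega\geq\omega_Y$, Proposition \ref{key} with $V=Y$ and $k=p-1$ gives
\begin{equation}\label{growth}
M_p(\beta_N)\geq cN^{p-2},\qquad 3\leq p\leq n-1,
\end{equation}
for some $c>0$. As $\|u_N\|_{L^\infty(X)}\leq CN$, this proves (a).

For (b), start from the Inoue surface $S=Y_1$. Every $e\in U$ has $\sigma_1(e)|\sigma_2(e)|^2=1$, so the Tricerri metric \cite{Tr}
$$\omega_S=\frac{\sqrt{-1}dw_1\wedge d\overline{w}_1}{y_1^2}+y_1\sqrt{-1}dz\wedge d\overline{z}$$
descends to $S$. It is pluriclosed because $y_1$ is pluriharmonic. Let $Y=S\times S$ with the product metric, and let $\hat{Y}$ be the quotient of $\hat{S}\times\hat{S}$ by the group generated by $(\gamma,\gamma^{-1})$. The sum of the functions $\rho$ of the two factors descends to $\hat{Y}$. It satisfies \eqref{rho} with $\kappa$ replaced by $\kappa/2$, and the corresponding $\Theta$ has rank $2$. On the fivefold $X_\theta$ the metric $\omega'=\omega_Y+\FS$ is pluriclosed, and Proposition \ref{key} gives
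$$\int_{X_\theta}\beta_N^3\wedge\omega'^2\geq cN.$$
Now let $X=X_\theta\times\mathbb{P}^{n-5}$, let $\eta$ be a K\"ahler form on the second factor, and put $\omega=\omega'+\eta$, which is again pluriclosed. The forms $\beta_N+\eta$ are semipositive and lie in $[\alpha+\eta]$. For $3\leq p\leq n-2$ they satisfy
$$M_p(\beta_N+\eta)\geq\int_X\beta_N^3\wedge\eta^{p-3}\wedge\omega'^2\wedge\eta^{n-p-2}\geq c'N,$$
which proves (b).

For the last assertion, scale $\omega$ so that the reference form $\alpha$ satisfies $\alpha\leq\omega/2$. Then $\omega+\ddbar u_j\geq\beta_j+\omega/2$, and so $\int_X(\omega+\ddbar u_j)^n\geq 2^{p-n}M_p(\beta_j)\to\infty$.
\end{proof}

When the leaves close up, the masses are bounded.

\begin{proposition}\label{rat}
Let $Y=Y_s$ and let $\theta$ be rational. Then Question \ref{q} has a positive answer on $X_\theta$, for every semipositive class and every $p$.
\end{proposition}

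\begin{proof}
We may pass to a finite cover, replacing $U$ by a subgroup of finite index, and so assume that $X_\theta=Y\times\mathbb{P}^1$. Fix a closed form $\beta_0\geq 0$ and let $\beta=\beta_0+\ddbar u\geq 0$. All constants will be independent of $u$.

The form $\Theta^s\wedge\FS$ is $d$-exact, so $\int\beta\wedge\Theta^s\wedge\FS=0$. Hence $\de/\de z$ lies in the kernel of $\beta$ at every point, and the same holds for $\beta_0$. It follows that $\beta_0\leq C\alpha$ and $u_{z\overline{z}}=0$. By Liouville's theorem, the lift of $u$ to $\mathbb{H}^s\times\mathbb{C}\times\mathbb{P}^1$ does not depend on $z$.

The subgroup $(\sigma_1,\dots,\sigma_s)(\mathcal{O}_K)$ is dense in $\mathbb{R}^s$. Otherwise some nonzero linear form on $\mathbb{R}^s$ would take integer values on it. As a function on $\mathcal{O}_K$, this form would equal $a\mapsto\mathrm{Tr}(a'a)$ for some $a'\in K$. Linear independence of the embeddings would then force $\sigma_{s+1}(a')=0$, so $a'$ and the form would vanish, a contradiction. We conclude that $u=u(y_1,\dots,y_s,h)$.

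For fixed $h$ the function $u-C\rho$ is psh in $w$, hence convex in $y$. Let $y^0$ be a maximum point of $u(\cdot,h)$. Comparing $u-C\rho$ with its tangent plane at $y^0$ gives
$$u(y,h)\geq u(y^0,h)-C\sum_ic_i\left(\frac{y_i}{y_i^0}-1-\log\frac{y_i}{y_i^0}\right).$$
Modulo $U$ we may assume that $(\log(y_i/y_i^0))_i$ lies in a fixed compact set. Thus $u(\cdot,h)$ has uniformly bounded oscillation, and $\psi(h)=u(1,\dots,1,h)$ satisfies $|u-\psi|\leq C'$.

The form $\omega_1=(C+1)\FS+\ddbar\psi\geq\FS$ is a K\"ahler form on $\mathbb{P}^1$ of fixed area. Put
$$\tilde\beta=C\Theta+\omega_1+\ddbar(u-\psi)\geq\beta,\qquad\tilde\omega=\omega_Y+\omega_1\geq\omega,$$
and $m_p=\int\tilde\beta^p\wedge\tilde\omega^{n-p}\geq M_p(\beta)$. Since $\tilde\omega^l=\omega_Y^l+l\omega_Y^{l-1}\wedge\omega_1$ and $\omega_1$ is closed, we have $\pm\ddbar(\tilde\omega^l)\leq C''\tilde\omega^{l+1}$. Stokes' theorem then gives
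\[\begin{split}
m_{p+1}&=\int(C\Theta+\omega_1)\wedge\tilde\beta^p\wedge\tilde\omega^{n-p-1}+\int(u-\psi)\,\tilde\beta^p\wedge\ddbar(\tilde\omega^{n-p-1})\\
&\leq C'''m_p.
\end{split}\]
As $m_0$ does not depend on $u$, all the $m_p$ are bounded.
\end{proof}

\begin{remark}
Replacing $e^{2\pi\sqrt{-1}\theta}$ in \eqref{act} by an arbitrary $\lambda\in\mathbb{C}^*$ puts the manifolds $X_\theta$ in a holomorphic family. Over $Y_s$ with $s\geq 2$, the masses of closed semipositive forms on $X_\theta$ are bounded in every class exactly when $\theta$ is rational. This property is therefore neither open nor closed under deformation.
\end{remark}

\section{Applications}
We begin with non-pluripolar products. Let $T$ be a closed positive $(1,1)$ current with local potential $\vp$. Following \cite{BT,BEGZ}, the Borel measure $\langle T^p\rangle\wedge\omega^{n-p}$ is the increasing limit, as $m\to\infty$, of
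$$\mathbf{1}_{\{\vp>-m\}}\left(\ddbar\max(\vp,-m)\right)^p\wedge\omega^{n-p}.$$
It does not depend on the choice of $\vp$, and $\langle T^p\rangle$ exists as a current precisely when it is locally finite.

\begin{proof}[Proof of Theorem \ref{curr}]
Passing to a subsequence, we may assume that $M_p(\beta_j)\geq 2^{nj}$ for all $j\geq 1$ and all $p$ in the given range. Normalize $\sup_Xu_j=0$. Then $\|u_j\|_{L^1(X)}$ and $M_1(\beta_j)$ are bounded, so
$$T=\sum_{j\geq 1}2^{-j}\beta_j=\alpha+\ddbar\sum_{j\geq 1}2^{-j}u_j$$
is a closed positive current in $[\alpha]$ with $L^1$ coefficients. Its Lelong numbers equal those of the tail $\sum_{j>l}2^{-j}\beta_j$, which has mass $O(2^{-l})$, and so they vanish. For each $j$ we have $T_{ac}=T\geq 2^{-j}\beta_j$, whence
$$\int_XT_{ac}^p\wedge\omega^{n-p}\geq 2^{-jp}M_p(\beta_j)\geq 2^j.$$

Locally we can write $\vp=\vp_j+\psi$, where $\vp_j$ is a bounded smooth potential for $2^{-j}\beta_j$ and $\psi$ is psh. Given $m$, for $m'$ large the bounded psh functions $\max(\vp,-m)$ and $\vp_j+\max(\psi,-m')$ agree on the plurifine open set $\{\vp>-m\}$. Bedford-Taylor products are local in the plurifine topology \cite{BT}, so
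$$\langle T^p\rangle\wedge\omega^{n-p}\geq\mathbf{1}_{\{\vp>-m\}}2^{-jp}\beta_j^p\wedge\omega^{n-p}.$$
The set $\{\vp=-\infty\}$ has Lebesgue measure zero. Letting $m\to\infty$, we find that $\langle T^p\rangle\wedge\omega^{n-p}$ also has total mass at least $2^j$. Since $j$ is arbitrary and $X$ is compact, it is not locally finite.
\end{proof}

We now return to the Morse integrals in \eqref{KT}. If $\omega$ is K\"ahler, every $\beta\in[\alpha]$ with $\beta\geq-\ve\omega$ satisfies
$$\int_{X(\beta,0)}\beta^n\leq\int_X(\beta+\ve\omega)^n=\int_X\alpha^n+O(\ve).$$
The infimum in \eqref{KT} is then approached along any family of representatives as in the definition of nefness. On our manifolds this fails as badly as possible.

\begin{proposition}\label{morse}
Let $X$ and $\alpha$ be as in the proof of Theorem \ref{main}(a). Then both sides of \eqref{KT} vanish, but for every $\ve>0$
$$\sup\left\{\int_{X(\beta,0)}\beta^n\ \Big|\ \beta\in[\alpha],\ \beta\geq-\ve\omega\right\}=\infty.$$
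\end{proposition}

\begin{proof}
The first assertion holds because $\alpha\geq 0$ has rank $n-1$. Choose $f\in C^\infty(Y,\mathbb{R})$ with $\ddbar f\geq-\omega_Y$ on $Y$ and $\ddbar f\geq\delta\omega_Y$ on a nonempty open set $V$, for some $\delta>0$. Then $\beta=\beta_N+\ve\ddbar f$ is $\geq-\ve\omega$. On $\pi^{-1}(V)$ we have $\beta\geq\beta_N+\ve\delta\omega_Y\geq 0$. By \eqref{mass} with $k=n-2$,
$$\int_{X(\beta,0)}\beta^n\geq n\ve\delta\int_{\pi^{-1}(V)}\beta_N^{n-1}\wedge\omega_Y\geq c\ve N^{n-3},$$
and we let $N\to\infty$.
\end{proof}

\begin{remark}
The key step in \cite{KT} shows that
$$\int_X(\alpha+\ve\omega+\ddbar u_\ve)^n\to\int_X\alpha^n$$
for certain $(\alpha+\ve\omega)$-psh envelopes $u_\ve$, provided that $\ve^\delta\|u_\ve\|_{L^\infty(X)}\to 0$ for some $\delta<1/(n-2)$. In our example take $\ve=N^{3-n}$ and $u_\ve=u_N$. Then $\ve^\delta\|u_\ve\|_{L^\infty(X)}\to 0$ for every $\delta>1/(n-3)$, while \eqref{growth} gives
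$$\int_X(\alpha+\ve\omega+\ddbar u_\ve)^n\geq n\ve M_{n-1}(\beta_N)\geq nc>0=\int_X\alpha^n.$$
So an argument which uses only the size of the potentials cannot raise the threshold beyond $1/(n-3)$. To go further one has to use how the potentials are chosen, for instance the extremal property of envelopes.
\end{remark}

\end{document}
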